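\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nablas}{\nabla_\Gamma}
\newcommand{\divs}{\operatorname{div}_\Gamma}
\newcommand{\md}{\partial^\bullet}
\newcommand{\dG}{\,\mathrm{d}\Gamma\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

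\begin{document}

\title[CutFEM on Surfaces that Change Topology]{A Cut Finite Element Method for
Convection-Diffusion on Surfaces that Change Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze a stabilized space-time cut finite element method for
convection-diffusion on an evolving level set hypersurface in $\RR^d$ that
merges, pinches off, or gains or loses components at nondegenerate critical
points. The velocity is unbounded at these points and the usual energy argument
breaks down. We construct an explicit weight that restores the energy estimate
and yields existence, uniqueness, and weighted regularity of the solution.
Penalties on the faces of the background mesh carry this estimate over to the
discrete problem, uniformly with respect to the cut. Assuming only that the data
are smooth, we prove that elements of degree $k$ converge with order $k$, in a
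weighted energy norm and at the final time, on meshes whose grading depends only
on $k$. Linear elements need no grading. We also bound the condition number.

\medskip
\noindent{\tiny KEY WORDS.} surface PDE, evolving surface, topological change,
cut finite element method, ghost penalty
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A surfactant carried by a moving interface obeys a convection-diffusion equation
on an evolving surface $\Gamma(t)$. Cut finite element methods (CutFEM), also
known as trace finite element methods, describe $\Gamma(t)$ as a level set and
take their basis functions from a background mesh. A main reason for using them
is that drops may coalesce or break up without any remeshing. Their error
analysis on surfaces, however, has been confined to evolutions in which this does
not happen.

The difficulty lies in the equation itself. If the topology changes at time
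$t_0$, then generically the velocity is of size $|t-t_0|^{-1/2}$ and its surface
divergence is of size $|t-t_0|^{-1}$. The latter is not integrable in time, so
Gronwall's lemma gives no bound beyond $t_0$. Moreover, the solution can be
unbounded even if the data are smooth.

\subsection{Earlier Work}
For smoothly evolving surfaces, well-posedness and the convergence of fitted
finite elements were established by Dziuk and Elliott \cite{DE}; see \cite{AES}
for an abstract framework. An unfitted space-time method was introduced by
Olshanskii, Reusken, and Xu \cite{ORX} and analyzed in \cite{OR14}. Stabilized
space-time methods were developed in \cite{HLZ,SR}, and a stabilized time
stepping method in \cite{LOX}. Successful computations for merging surfaces are
reported in \cite{GOR,LOX,SR}, but the available theory requires $\Gamma(t)$ to
be the image of $\Gamma(0)$ under a smooth flow.

The closest result known to us is due to Olshanskii and Reusken \cite{OR25}. They
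analyze an unfitted method for a parabolic problem in a \emph{bulk} domain that
changes topology, under structural assumptions on the transition and assuming
that the solution is smooth. For the surface equation we know of no
well-posedness theorem and no error estimate that extends across a change of
topology.

Our treatment of the cut elements comes from the work of Burman, Hansbo, Larson,
and Massing \cite{BHLM} on the stationary Laplace-Beltrami problem, which builds
on \cite{Bu,BHL}. There, penalties on jumps across the faces of the background
mesh are combined with a covering by patches that have a fat intersection with
the surface. This controls a discrete function and its \emph{full} gradient on
the active mesh, including the part that the equation does not see. For higher
order elements we add the normal derivative penalty of \cite{GLR,BHLM18}; face
and normal derivative penalties were combined in \cite{LZ}.

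\subsection{New Contributions}
We consider level set evolutions in $\RR^d$, $d\geq2$, with finitely many
nondegenerate critical points. These are the generic transitions of a
one-parameter family of level sets. In $\RR^3$ they are the birth of a component,
the merging of two sheets, the pinch-off of a neck, and the extinction of a
component. We prove the following.

First, the equation is well posed across all these transitions in a weighted
energy space (Theorem~\ref{thm:wellposed}). For $d\leq3$ a weight is needed only
at points of extinction. The behavior at a saddle point of index $i$ is governed
by the lowest eigenvalue $\kappa$ of an operator on a quadric, and we show that
$\kappa>d-i$ for every shape of the saddle and every diffusion coefficient.

Secondly, a stabilized space-time CutFEM of any degree $k$ is inf-sup stable,
independently of the cut (Proposition~\ref{prop:infsup}). It converges with order
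$h^k$ using $O(h^{-d})$ unknowns, as for a smooth evolution
(Theorem~\ref{thm:error} and Corollary~\ref{cor:error}). The regularity needed
for this is proved, not assumed. Quasi-uniform meshes suffice for $k=1$, and in
$\RR^3$ also for $k=2$ if no neck pinches off. After diagonal scaling the
condition number is $O(h^{-2})$ (Theorem~\ref{thm:cond}).

The technique of \cite{BHLM} is available because the space-time surface remains
smooth when its time slices do not. It also acquires a second role. The
continuous problem is stable when tested with a weight times the solution, and
interpolating this product causes an error that involves the full space-time
gradient. An inverse estimate bounds this error but does not make it small. We
make it small by applying the jump argument of \cite{BHLM} on patches that are
many elements wide (Lemma~\ref{lem:ghost}).

We also borrow several classical devices: similarity variables with Gaussian
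weights \cite{GK,EK}, power weights and graded meshes at singular points
\cite{Ko,BKP}, and weighted test functions with superapproximation \cite{NS,AM}.

Our results have the following limits. Degenerate critical points are not
covered, and integrals are taken over the exact surface. The method couples all
time levels. It sets the solution to zero on a bounded number of elements around
each critical point, so mass is conserved only up to the discretization error.
We report no computations.

\subsection{Outline}
Section~\ref{sec:model} states the problem and the method.
Section~\ref{sec:critical} contains the construction of the weight and the theory
for the continuous problem. Approximation and discrete stability are treated in
Sections~\ref{sec:approx} and~\ref{sec:stab}. The error estimates follow in
Section~\ref{sec:error} and the condition number bound in Section~\ref{sec:cond}.

\section{Model Problem and Finite Element Method}\label{sec:model}

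\subsection{Preliminaries}
Let $d\geq2$ and $m=d-1$. We write $X=(x,t)\in\RR^{d+1}$, and we use $\nabla$ for
derivatives in $x$ and $D$ for derivatives in $X$. Given
$\rho\in C^\infty(\RR^{d+1})$, set
\begin{gather*}
\Gamma(t)=\{x:\rho(x,t)=0\},\qquad S=\{(x,t):x\in\Gamma(t),\ 0\leq t\leq T\},\\
Z=\{X\in S:\nabla\rho(X)=0\}.
\end{gather*}
Our assumptions on the geometry are:
\begin{itemize}
\item $S$ is compact and $D\rho\neq0$ on $S$.
\item $Z$ is a nonempty subset of $\{0<t<T\}$, and for each $z\in Z$ the matrix
$A_z=-\nabla^2\rho(z)/\partial_t\rho(z)$ is invertible.
\end{itemize}
Thus $S$ is a smooth $d$-dimensional manifold with boundary, $t$ is a Morse
function on $S$, and $Z$ is finite. If $z\in Z$ is moved to the origin, then $S$
is locally a graph
\begin{equation}\label{eq:graph}
t=\tau(x)=\tfrac12\,x\cdot A_zx+O(|x|^3).
\end{equation}
The index $i_z$ is the number of negative eigenvalues of $A_z$. For $d=3$ the
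indices $0,1,2,3$ correspond to birth, merging, pinch-off, and extinction.

Let $r(X)=\dist(X,Z)$. We denote the surface measure on $S$ by $\sigma$,
derivatives along $S$ by $D_S$, and the tangential operators on $\Gamma(t)$ by
$\nablas$, $\divs$, and $\Delta_\Gamma$. On $S\setminus Z$ the velocity and the
material derivative are
\begin{equation}
\bw=-\frac{\partial_t\rho\,\nabla\rho}{|\nabla\rho|^2}+\bb,
\qquad \md=\partial_t+\bw\cdot\nabla .
\end{equation}
Here $\bb$ is a given smooth field on $S\setminus Z$, tangent to $\Gamma(t)$, with
$|D_S^j\bb|\leq C_jr^{-j}$ for all $j\geq0$. An example is the tangential part of
a smooth field on $\RR^{d+1}$. In the chart \eqref{eq:graph} the normal part of
$\bw$ is $\nabla\tau/|\nabla\tau|^2$, and $|\nabla\tau|\sim|x|\sim r$. Together
with the coarea formula this gives
\begin{equation}\label{eq:basic}
\mathrm{d}\Gamma\,\mathrm{d}t=\frac{|\nabla\rho|}{|D\rho|}\ds\sim r\ds,
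\qquad |\md v|\lesssim r^{-1}|D_Sv|,
\qquad |\divs\bw|\lesssim r^{-2}.
\end{equation}
The constants hidden in $\lesssim$ and $\sim$ never depend on the parameters
$h,\eta,\delta$ introduced below, or on how $S$ cuts the mesh.

If $v$ is Lipschitz on $S$ and vanishes near $Z$, then the transport formula
\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm dt}\int_{\Gamma(t)}v=\int_{\Gamma(t)}(\md v+v\divs\bw)
\end{equation}
holds for almost every $t$. Indeed, a partition of unity reduces it to the
formula for a smooth evolution.

Finally, let $n_S=D\rho/|D\rho|$, and let $p$ be the projection along the
integral curves of $n_S$ from a neighborhood of $S$ to $\{\rho=0\}$. This map is
smooth, and $|p(X)-X|\lesssim\dist(X,S)$. A smooth function $v$ on $S\setminus Z$
is first continued smoothly a little beyond $t=0$ and $t=T$ and then extended by
$v^e=v\circ p$. In particular $n_S\cdot Dv^e=0$.

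\subsection{The Continuous Problem}
For a constant $\nu>0$ we seek $u$ with
\begin{equation}\label{eq:pde}
\md u+u\divs\bw-\nu\Delta_\Gamma u=f\quad\text{on }S\setminus Z,
\qquad u=u_0\quad\text{on }\Gamma(0).
\end{equation}
The associated forms are $l(\varphi)=\int_Sf\varphi\dG+(u_0,\varphi)_{\Gamma(0)}$
and
\begin{align}
a(v,\varphi)&=\int_S\bigl(-v\,\md\varphi+\nu\nablas v\cdot\nablas\varphi\bigr)\dG
+(v,\varphi)_{\Gamma(T)}\label{eq:a1}\\
&=\int_S\bigl((\md v+v\divs\bw)\varphi+\nu\nablas v\cdot\nablas\varphi\bigr)\dG
+(v,\varphi)_{\Gamma(0)}.\label{eq:a2}
\end{align}
By \eqref{eq:transport} the two expressions agree if $v$ and $\varphi$ are locally
Lipschitz on $S\setminus Z$ and one of them vanishes near $Z$.

For $\beta=(\beta_z)_{z\in Z}\in\RR^Z$ we call
\begin{equation}
W(X)=W_\beta(X)=\prod_{z\in Z}|X-z|^{m-2\beta_z}
\end{equation}
a \emph{power weight}. Note that $1/W$ is again a power weight. Let $H_W$ be the
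Hilbert space of functions with a weak tangential gradient on $S\setminus Z$ and
finite norm
\begin{equation}
\|v\|_W^2=\int_SW\bigl(|\nablas v|^2+r^{-2}v^2\bigr)\dG .
\end{equation}
Let $\Phi$ consist of the smooth functions on $S$ that vanish near $Z$ and on
$\Gamma(T)$. A \emph{weak solution} is a function $u\in H_W$ such that, with $a$
given by \eqref{eq:a1},
\begin{equation}\label{eq:weak}
a(u,\varphi)=l(\varphi)\qquad\forall\varphi\in\Phi .
\end{equation}

\subsection{The Cut Finite Element Space}
Take a conforming, shape regular mesh of closed simplices in $\RR^{d+1}$ that
covers a neighborhood of $S$. The active mesh $\mcT_h$ consists of the simplices
that meet $S$, and $\mcF_h$ is the set of faces shared by two of them. Let $h_K$
be the diameter of $K$ and $r_K=\dist(K,Z)$. For a fixed grading parameter
$\mu\in(0,1]$ we assume that
\begin{equation}\label{eq:grading}
h_K\sim h\,(r_K+h^{1/\mu})^{1-\mu}\qquad\forall K\in\mcT_h .
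\end{equation}
The choice $\mu=1$ gives a quasi-uniform mesh.

The curvature of $\Gamma(t)$ can be of size $1/r$, so the elements next to $Z$ do
not resolve it. Given a small parameter $\eta>0$, we set
\begin{equation}
\delta=(h/\eta)^{1/\mu},\qquad \mcT_h^\circ=\{K\in\mcT_h:r_K\geq\delta\},
\end{equation}
and call $\mcT_h\setminus\mcT_h^\circ$ the \emph{core}. We always assume that
$\eta$ and $\delta$ are below fixed thresholds. In particular, the balls of radius
$4\delta$ around the points of $Z$ are disjoint and do not meet the boundary of
$S$. For $k\geq1$ the finite element space is
\begin{equation}
V_h=\Bigl\{v\in C\Bigl(\bigcup_{K\in\mcT_h}K\Bigr):
v|_K\in P_k(K)\ \ \forall K\in\mcT_h,\quad v=0\text{ on the core}\Bigr\}.
\end{equation}

\subsection{The Stabilized Method}
For $K\in\mcT_h^\circ$ let
\begin{equation}\label{eq:jK}
j_K(v,\varphi)=r_K\sum_{\substack{F\in\mcF_h\\F\subset K}}\sum_{j=1}^k
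h_K^{2j-2}\bigl([\partial_F^jv],[\partial_F^j\varphi]\bigr)_F
+r_Kh_K^{-1}(n_S\cdot Dv,n_S\cdot D\varphi)_K ,
\end{equation}
where $\partial_F$ is the derivative normal to $F$ and $[\,\cdot\,]$ is the jump
across $F$. From now on $\sum_K$ denotes the sum over $\mcT_h^\circ$. With any
fixed $\gamma>0$, put
\begin{equation}
A_h(v,\varphi)=a(v,\varphi)+j_h(v,\varphi),\qquad j_h=\gamma\sum_Kj_K .
\end{equation}
The discrete solution $u_h\in V_h$ is defined by
\begin{equation}\label{eq:fem}
A_h(u_h,\varphi)=l(\varphi)\qquad\forall\varphi\in V_h .
\end{equation}
The power weights enter only the analysis. With $W_K=\max_KW$, the discrete
energy norm is
\begin{equation}
\tn v\tn_W^2=\|v\|_W^2+\|v\|_{\Gamma(0)}^2+\|v\|_{\Gamma(T)}^2
+\sum_KW_K\,j_K(v,v).
\end{equation}
Lemma~\ref{lem:ghost} will show that this is a norm on $V_h$.

\begin{remark}\label{rem:sphere}
Let $\rho=|x|^2+t-t_0$ with $0<t_0<T$, and let $\bb=0$ and $f=0$. Then
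$u=(t_0-t)^{-m/2}$ solves \eqref{eq:pde} and $\|u\|_{\Gamma(t)}\to\infty$ as
$t\to t_0$. Hence weights cannot be avoided in general. In the same example
$\Gamma(T)$ is empty, so \eqref{eq:a1} gives $A_h(v,1)=0$ for all $v$. Without
the condition on the core the discrete system would be singular.
\end{remark}

\section{Estimates Related to the Critical Points}\label{sec:critical}

This section provides a substitute for Gronwall's lemma. For a smooth function
$g$ on $S\setminus Z$, define
\begin{equation}\label{eq:E}
\mcE_t(\psi)=\int_{\Gamma(t)}\bigl(\nu|\nablas\psi|^2+U\psi^2\bigr),
\qquad U=\md g-\nu|\nablas g|^2+\tfrac12\divs\bw .
\end{equation}
Let $v$ be Lipschitz and vanish near $Z$, and put $\omega=e^{-2g}$ and
$\psi=e^{-g}v$. Then
$\nablas v\cdot\nablas(\omega v)=|\nablas\psi|^2-|\nablas g|^2\psi^2$, and
\eqref{eq:transport} gives
\begin{equation}\label{eq:identity}
\int_{\Gamma(t)}\bigl((\md v+v\divs\bw)\,\omega v
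+\nu\nablas v\cdot\nablas(\omega v)\bigr)
=\frac12\frac{\mathrm d}{\mathrm dt}\int_{\Gamma(t)}\omega v^2+\mcE_t(\psi).
\end{equation}
We shall choose $g$ so that $\mcE_t$ is coercive uniformly in $t$, first for a
quadratic model of a critical point and then on $S$.

\subsection{The Quadratic Model}
Fix $z\in Z$ and drop the subscript $z$. In the model, $S$ is parametrized by
$x\in\RR^d$, and
\[
t=Q(x)=\tfrac12\,x\cdot Ax,\qquad \bw_0=\frac{Ax}{|Ax|^2},\qquad
\md=\bw_0\cdot\nabla .
\]
The slices are the quadrics $\Sigma_t=\{Q=t\}$, and in this subsection the
tangential operators refer to them. Let $x^\top$ be the part of $x$ tangent to
$\Sigma_t$. The normal part is $2t\,\bw_0$, so for $t\neq0$
\begin{equation}\label{eq:model}
\bw_0=\frac{x-x^\top}{2t},\qquad
\divs\bw_0=\frac{m-\divs x^\top}{2t}=O(|x|^{-2}),\qquad
|x^\top|^2=|x|^2-\frac{4t^2}{|Ax|^2}.
\end{equation}
We define the \emph{exponent} of the critical point by
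\begin{equation}\label{eq:kappa}
\kappa=\inf\Bigl\{2\nu\Bigl\|\nablas\psi-\frac{x^\top}{4\nu}\psi\Bigr\|_{\Sigma_{-1}}^2:
\psi\in C_c^\infty(\Sigma_{-1}),\ \|\psi\|_{\Sigma_{-1}}=1\Bigr\}.
\end{equation}
If $i=0$, then $\Sigma_{-1}$ is empty and $\kappa=\infty$. If $i=d$, then
$\Sigma_{-1}$ is compact, and a multiple of $e^{|x|^2/(8\nu)}$ shows that
$\kappa=0$.

\begin{lemma}\label{lem:kappa}
If $0<i<d$, then $\kappa>d-i$.
\end{lemma}

\begin{proof}
Split $x=x_++x_-$ according to the positive and negative eigenspaces of $A$. On
$\{Q<0\}$ set
\[
\vartheta=\frac{Q(x_+)}{|Q(x_-)|}\in[0,1),\qquad Y=x_++\vartheta x_- .
\]
Then $Ax\cdot Y=0$, so $Y$ is tangent to the quadrics, and $x\cdot Y\geq|Y|^2$.
Since $x_-\cdot\nabla\vartheta=-2\vartheta$, the divergence of $Y$ in $\RR^d$ is
$d-i+(i-2)\vartheta$. Differentiating $Ax\cdot Y=0$ in the direction
$n=Ax/|Ax|$, we find
\[
-n\cdot\partial_nY=\frac{AY\cdot Ax}{|Ax|^2}
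=\vartheta+(1-\vartheta)\frac{|Ax_+|^2}{|Ax|^2}.
\]
Adding the two expressions gives
\begin{equation}
\divs Y=d-i+(i-1)\vartheta+(1-\vartheta)\frac{|Ax_+|^2}{|Ax|^2}.
\end{equation}
This function is bounded. It exceeds $d-i$ wherever $x_+\neq0$, which is almost
everywhere on $\Sigma_{-1}$.

Let $G=\nablas\psi-x^\top\psi/(4\nu)$. We expand the inequality
$2\nu\|G+Y\psi/(2\nu)\|^2_{\Sigma_{-1}}\geq0$ and integrate by parts to obtain
\begin{equation}\label{eq:hardy}
2\nu\|G\|_{\Sigma_{-1}}^2\geq\int_{\Sigma_{-1}}
\Bigl(\divs Y+\frac{x\cdot Y-|Y|^2}{2\nu}\Bigr)\psi^2
\geq\int_{\Sigma_{-1}}(\divs Y)\,\psi^2 .
\end{equation}
Another integration by parts shows that
\[
2\nu\|G\|_{\Sigma_{-1}}^2=\int_{\Sigma_{-1}}\Bigl(2\nu|\nablas\psi|^2
+\Bigl(\frac{\divs x^\top}2+\frac{|x^\top|^2}{8\nu}\Bigr)\psi^2\Bigr).
\]
By \eqref{eq:model}, $\divs x^\top$ is bounded on $\Sigma_{-1}$, and
$|x^\top|\to\infty$ as $|x|\to\infty$. Hence, by Rellich's theorem, a minimizing
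sequence for \eqref{eq:kappa} has a subsequence that converges in
$L^2(\Sigma_{-1})$ to some $\psi$ of norm one. Passing to the limit in
\eqref{eq:hardy} gives $\kappa\geq\int(\divs Y)\psi^2>d-i$.
\end{proof}

We call $\beta\in\RR$ \emph{admissible} at the critical point if
\begin{equation}\label{eq:adm}
0<\beta<\kappa\quad\text{in the case }i<d,\qquad\qquad
\beta<0\quad\text{in the case }i=d .
\end{equation}
For such a $\beta$ and for $\varepsilon>0$, put $\alpha=\beta-m/2$ and
\begin{equation}\label{eq:g}
g(x)=\frac\alpha4\log\bigl(t^2+\varepsilon^2|x|^4\bigr)
+\frac1{8\nu\varepsilon}\arctan\frac{t}{\varepsilon|x|^2},\qquad t=Q(x).
\end{equation}
The function $g-\alpha\log|x|$ is smooth on $\RR^d\setminus\{0\}$ and homogeneous
of degree zero. In particular $e^{-2g}\sim|x|^{m-2\beta}$. Where
$\varepsilon|x|^2\ll|t|$, the weight $e^{-2g}$ imitates a multiple of the Gaussian
$|t|^{-\alpha}e^{|x|^2/(4\nu t)}$. The parameter $\varepsilon$ serves to join the
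Gaussians for $t<0$ and $t>0$ across the cone $t=0$.

\begin{lemma}\label{lem:modelcoercive}
Let $\beta$ be admissible, and let $\mcE_t$ be the form \eqref{eq:E} for the
model, with $g$ from \eqref{eq:g}. There are $\varepsilon,c>0$ such that
\begin{equation}\label{eq:modelcoercive}
\mcE_t(\psi)\geq c\int_{\Sigma_t}\bigl(|\nablas\psi|^2+|x|^{-2}\psi^2\bigr)
\end{equation}
for all $t\neq0$ and all Lipschitz functions $\psi$ on $\Sigma_t$ with compact
support.
\end{lemma}

\begin{proof}
The potential $U$ is smooth on $\RR^d\setminus\{0\}$ and homogeneous of degree
$-2$. By scaling we may therefore take $t=\pm1$, with $\Sigma_t$ nonempty. Since
$|U|\leq C_\varepsilon|x|^{-2}$, it is enough to prove
\eqref{eq:modelcoercive} without the gradient on the right hand side.

Put $y=|x|^2$, which is bounded away from zero on $\Sigma_t$, and
$\lambda=(1+\varepsilon^2y^2)^{-1}$. Differentiating \eqref{eq:g} along
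$\Sigma_t$ gives
\[
\nablas g=-\frac{t\theta}{4\nu}\,x^\top,\qquad
\theta=\lambda-\frac{4\nu\alpha t(1-\lambda)}{y}.
\]
Using $x\cdot\nabla g=\alpha$ and \eqref{eq:model}, we arrive at
\begin{equation}\label{eq:U}
U=\frac{t\alpha}2+\frac{2\theta-\theta^2}{16\nu}|x^\top|^2
+\frac t4\bigl(m-\divs x^\top\bigr).
\end{equation}

\noindent{\bf Inner region.} As $\varepsilon\to0$, we have $\theta\to1$ uniformly
on bounded sets. For $\theta=1$, integration by parts turns $\mcE_t(\psi)$ into
\[
\nu\Bigl\|\nablas\psi+\frac{t\,x^\top}{4\nu}\psi\Bigr\|_{\Sigma_t}^2
+\frac{t\beta}2\|\psi\|_{\Sigma_t}^2\geq2c_0\|\psi\|_{\Sigma_t}^2 .
\]
Here $c_0=\beta/4$ if $t=1$ and $c_0=(\kappa-\beta)/4$ if $t=-1$, so $c_0>0$ by
\eqref{eq:adm}. Consequently, for each $R$ there is $\varepsilon_R>0$ such that
\begin{equation}\label{eq:inner}
\mcE_t(\psi)\geq c_0\|\psi\|_{\Sigma_t}^2
\quad\text{if }\varepsilon\leq\varepsilon_R\text{ and }\psi=0\text{ for }y\geq2R .
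\end{equation}

\noindent{\bf Outer region.} The constants in this step do not depend on
$\varepsilon$. The function $\theta$ is bounded, and
\[
\frac{2\theta y}{16\nu}=\frac{\lambda y}{8\nu}-\frac{t\alpha}2(1-\lambda),
\qquad \theta^2y\leq\lambda y+C\lambda+\frac Cy .
\]
Inserting this in \eqref{eq:U} and using \eqref{eq:model}, we get
\[
yU\geq\lambda y^2\Bigl(\frac1{16\nu}-\frac Cy\Bigr)-C .
\]
If $y\geq R$ and $\varepsilon\leq1/R$, then $\lambda y^2\geq R^2/2$. Hence there is
$c_1>0$ such that, for all large $R$,
\begin{equation}\label{eq:outer}
U\geq c_1R^2/y\quad\text{if }y\geq R\text{ and }\varepsilon\leq1/R .
\end{equation}

\noindent{\bf Localization.} Choose smooth functions $\chi_0,\chi_1$ of $y/R$ with
$\chi_0^2+\chi_1^2=1$, such that $\chi_1=0$ for $y\leq R$ and $\chi_0=0$ for
$y\geq2R$. The product rule gives the familiar localization formula
\begin{equation}\label{eq:ims}
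\mcE_t(\psi)=\sum_j\mcE_t(\chi_j\psi)-\nu\int\psi^2\sum_j|\nablas\chi_j|^2 .
\end{equation}
For $\varepsilon=\min(\varepsilon_R,1/R)$, the bounds \eqref{eq:inner} and
\eqref{eq:outer} thus imply
\[
\mcE_t(\psi)\geq\int_{\Sigma_t}\Bigl(c_0\chi_0^2+\frac{c_1R^2}y\chi_1^2
-\frac CR\,\mathbf 1_{\{R\leq y\leq2R\}}\Bigr)\psi^2 .
\]
Fix $R$ so large that $c_1R/2\geq c_0$ and $C/R\leq c_0/2$. The bracket is then at
least $c_0/2$ for $y\leq2R$, and it equals $c_1R^2/y$ for $y>2R$. In both cases it
is bounded below by a positive multiple of $1/y$.
\end{proof}

\subsection{The Weighted Energy Estimate}
We return to $S$ and write $\kappa_z$ for the exponent at $z$. A vector
$\beta\in\RR^Z$ is called admissible if each $\beta_z$ satisfies \eqref{eq:adm}.

\begin{proposition}\label{prop:weight}
Let $\beta$ be admissible and $W=W_\beta$. There is a smooth function $\omega$ on
$S\setminus Z$ with
\begin{equation}\label{eq:omega}
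\omega\sim W,\qquad |D_S^j\omega|\lesssim r^{-j}W\quad\text{for each }j,
\end{equation}
and with the following property. If $v$ is Lipschitz and vanishes near $Z$, then
for almost every $t$ the left hand side of \eqref{eq:identity} is at least
\begin{equation}\label{eq:slice}
\frac12\frac{\mathrm d}{\mathrm dt}\int_{\Gamma(t)}\omega v^2
+c\int_{\Gamma(t)}W\bigl(|\nablas v|^2+r^{-2}v^2\bigr),
\end{equation}
where $c>0$ is independent of $v$ and $t$. In particular,
\begin{equation}\label{eq:coercive}
a(v,\omega v)\gtrsim\|v\|_W^2+\|v\|_{\Gamma(0)}^2+\|v\|_{\Gamma(T)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the chart \eqref{eq:graph} at $z$. By the Morse lemma \cite{Mi}, followed
by a linear change of variables, there is a smooth local diffeomorphism
$\Psi(x)=x+O(|x|^2)$ with $\tau\circ\Psi=Q$. In the coordinates given by $\Psi$,
the slices are pieces of the quadrics $\Sigma_t$. Their metric differs from that
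of the model by a relative error $O(r)$. Moreover,
\[
\md=(\bw_0+O(1))\cdot\nabla,\qquad \divs\bw=\divs\bw_0+O(r^{-1}),
\]
where the last divergence is that of the model. Both relations follow from
$\bw=\nabla\tau/|\nabla\tau|^2+\bb$, from \eqref{eq:graph}, and from the bounds on
$\bb$.

Define $g$ near $z$ by \eqref{eq:g} in these coordinates, with $\varepsilon$ from
Lemma~\ref{lem:modelcoercive}. Since $|\nabla g|\lesssim r^{-1}$, the form
$\mcE_t(\psi)$ differs from that of the model by at most
$C\int r(|\nablas\psi|^2+r^{-2}\psi^2)$. Therefore
\begin{equation}\label{eq:Ecoercive}
\mcE_t(\psi)\geq c\int_{\Gamma(t)}\bigl(|\nablas\psi|^2+r^{-2}\psi^2\bigr)
\end{equation}
for all noncritical $t$, provided that $\psi$ is supported in a small fixed
neighborhood of $z$.

Extend $g$ from these neighborhoods to a smooth function on $S\setminus Z$. Take a
smooth partition $\chi_0^2+\sum_z\chi_z^2=1$ on $S$, with $\chi_z$ supported in
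the neighborhood of $z$ and $\chi_0=0$ near $Z$. On the support of $\chi_0$, both
$U$ and $r^{-1}$ are bounded. Hence \eqref{eq:ims} shows that
\eqref{eq:Ecoercive} holds for all $\psi$ if a term $C_0\|\psi\|_{\Gamma(t)}^2$ is
added on the left. Replacing $g$ by $g+C_0t$ adds exactly this term to $\mcE_t$.

Now $\omega=e^{-2g}$ satisfies \eqref{eq:omega}. The bound \eqref{eq:slice}
follows from \eqref{eq:identity}, \eqref{eq:Ecoercive}, and
$|\nablas g|\lesssim r^{-1}$. Integrating it in time and using \eqref{eq:a2} gives
\eqref{eq:coercive}.
\end{proof}

\subsection{Well-Posedness and Regularity}
We use two standard results. The first is Lions' lemma
\cite[Section III.2]{Sh}. Let a normed space $\Phi$ be continuously embedded in a
Hilbert space $H$. Let $E$ be bilinear on $H\times\Phi$ and continuous in its
first argument, with $E(\varphi,\varphi)\geq c\|\varphi\|_\Phi^2$. Then every
bounded linear functional on $\Phi$ equals $E(u,\cdot)$ for some $u\in H$.

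The second is local parabolic regularity \cite[Chapters III and IV]{LSU}. A weak
solution of a linear, uniformly parabolic equation with smooth coefficients and
data is smooth away from the lateral boundary, up to the initial and final times.
On interior subsets, each $C^j$ norm is bounded by the $L^2$ norm of the solution
and finitely many derivatives of the source. The constant depends only on $j$, the
sets, the ellipticity, and finitely many derivatives of the coefficients. This
applies on $S\setminus Z$, where $t$ can be used as a local coordinate.

For small $R>0$, let $\chi_R$ be a smooth function of $r/R$ that vanishes for
$r\leq2R$ and equals one for $r\geq3R$. Then $|D_S^j\chi_R|\lesssim r^{-j}$
uniformly in $R$.

\begin{theorem}\label{thm:wellposed}
Let $\beta$ be admissible and $W=W_\beta$. For all data such that the right hand
side of \eqref{eq:apriori} is finite, there is exactly one weak solution
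$u\in H_W$, and
\begin{equation}\label{eq:apriori}
\operatorname*{ess\,sup}_{0<t<T}\int_{\Gamma(t)}Wu^2+\|u\|_W^2
\lesssim\|u_0\|_{\Gamma(0)}^2+\int_SWr^2f^2\dG .
\end{equation}
The solution does not depend on which such $\beta$ is used. Moreover,
\eqref{eq:weak} remains valid for smooth test functions that vanish only on
$\Gamma(T)$ and near the points of index $d$. Thus no mass is created or lost at
the other critical points.
\end{theorem}

\begin{proof}
Apply Lions' lemma with $H=H_W$, $E(u,\varphi)=a(u,\omega\varphi)$, and
$\|\varphi\|_\Phi^2=\|\varphi\|_W^2+\|\varphi\|_{\Gamma(0)}^2$. Coercivity follows
from \eqref{eq:coercive}, and $\varphi\mapsto l(\omega\varphi)$ is bounded. Since
$\omega\Phi=\Phi$, a weak solution exists.

Suppose that $u_0$ is smooth and that $f$ is smooth on $S\setminus Z$. Every weak
solution is then a smooth solution of \eqref{eq:pde}. The function $v=\chi_Ru$
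solves \eqref{eq:pde} with the source $\chi_Rf+f_R$, where
\[
f_R=u(\md\chi_R-\nu\Delta_\Gamma\chi_R)-2\nu\nablas\chi_R\cdot\nablas u .
\]
This term is supported in $\{r\leq3R\}$, and
$|f_R|\lesssim r^{-2}|u|+r^{-1}|\nablas u|$. Hence $\int_SWr^2f_R^2\dG\to0$ as
$R\to0$, because $u\in H_W$. We test the equation for $v$ with $\omega v$, use
\eqref{eq:slice} and Young's inequality, and integrate in time. Letting $R\to0$
gives \eqref{eq:apriori}. The case of zero data proves uniqueness, and
\eqref{eq:apriori} extends to general data by density.

The componentwise minimum of two admissible vectors is admissible, and its space
contains the other two. Uniqueness in that space shows that $u$ is independent
of $\beta$.

Finally, let $\varphi$ be a test function of the larger class and insert
$\chi_R\varphi$ in \eqref{eq:weak}. Near a point with $i_z<d$ we have $\beta_z>0$,
and so
\[
\int_{S\cap\{|X-z|<R\}}W^{-1}r^{-2}\dG\lesssim\int_0^Rr^{2\beta_z-1}\,\mathrm dr<\infty .
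\]
By the Cauchy-Schwarz inequality, $r^{-2}|u|+r^{-1}|\nablas u|+|f|$ is integrable
near $z$. A multiple of this function dominates all integrands, so we may let
$R\to0$.
\end{proof}

\begin{remark}\label{rem:unweighted}
Let $d\leq3$ and suppose that no point has index $d$. Lemma~\ref{lem:kappa} gives
$\kappa_z>1\geq m/2$, so $\beta_z=m/2$ is admissible. Then $W=1$, and
\eqref{eq:apriori} is the usual estimate in $L^\infty(L^2)\cap L^2(H^1)$, now
valid across birth, merging, and pinch-off.
\end{remark}

In the rest of the paper, $u_0\in C^\infty(\Gamma(0))$ and $f\in C^\infty(S)$.
Constants in estimates involving $u$ may depend on these data. Given an admissible
$\beta$, we let $s$ be any number with
\begin{equation}\label{eq:s}
s>0,\qquad\beta_z+s<\min(\kappa_z,d+1)\quad\forall z\in Z .
\end{equation}

\begin{proposition}\label{prop:reg}
Let $\beta$ be admissible, $W=W_\beta$, and let $s$ satisfy \eqref{eq:s}. Then for
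each $j\geq0$,
\begin{equation}\label{eq:reg}
|D_S^ju|\lesssim W^{-1/2}r^{s-m/2-j}\qquad\text{on }S\setminus Z .
\end{equation}
\end{proposition}

\begin{proof}
Since $u$ is smooth on $S\setminus Z$, it suffices to work near a point $z$. There
the claim reads $|D_S^ju|\lesssim r^{\beta'_z-m-j}$ with $\beta'_z=\beta_z+s$. The
vector $\beta'$ is admissible, and $\int_SW_{\beta'}r^2f^2\dG$ is finite because
$\beta_z'<m+2$. Hence $u\in H_{W_{\beta'}}$.

In the chart \eqref{eq:graph}, put $u_R(x)=u(Rx)$ on the annulus $1/4<|x|<4$. By
\eqref{eq:basic}, the $L^2$ norm of $u_R$ on the annulus is at most
$CR^{\beta_z'-m}\|u\|_{W_{\beta'}}$. The function $u_R$ solves \eqref{eq:pde} on
the level sets of $\tau_R(x)=R^{-2}\tau(Rx)$, with tangential velocity $R\bb(Rx)$
and source $R^2f(Rx)$. For small $R$, all derivatives of $\tau_R$ and of this
velocity are bounded on the annulus, and $|\nabla\tau_R|$ is bounded below,
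uniformly in $R$. We can therefore use $\tau_R$ as the time coordinate in charts of
fixed size. The interior estimate gives
\[
|\nabla^ju_R|\lesssim R^{\beta_z'-m}+R^2\lesssim R^{\beta_z'-m}
\qquad\text{for }|x|=1,
\]
and scaling back proves the claim.
\end{proof}

\section{Approximation Properties}\label{sec:approx}

\subsection{Useful Inequalities}
The grading \eqref{eq:grading} implies that
\begin{equation}\label{eq:res}
h_K\lesssim\eta\max(r_K,\delta)\quad\forall K\in\mcT_h,\qquad
h_K/r_K\sim hr_K^{-\mu}\leq\eta\quad\forall K\in\mcT_h^\circ .
\end{equation}
Let $K\in\mcT_h^\circ$ and $K'\in\mcT_h$ with $\dist(K,K')\leq r_K/2$. For small
$\eta$, the triangle inequality and \eqref{eq:res} give $r_K/4\leq r_{K'}\leq2r_K$.
Hence, for every power weight $W$,
\begin{equation}\label{eq:comparable}
h_{K'}\sim h_K,\qquad\text{and}\qquad r\sim r_K,\quad W\sim W_K
\quad\text{on }K'\cup p(K').
\end{equation}

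Since $S$ is a compact smooth manifold with boundary, $\sigma(S\cap K)\lesssim
h_K^d$, and the part of the boundary of $S$ in $K$ has measure $\lesssim
h_K^{d-1}$. Furthermore, for $\ell\lesssim R$, the points of a ball of radius $R$
that lie within distance $\ell$ of $S$ fill a volume $\lesssim R^d\ell$. By shape
regularity,
\begin{equation}\label{eq:count}
\text{a ball of radius $R$ meets at most $C(R/\ell)^d$ active elements with
$h_K\sim\ell$.}
\end{equation}
Summing over dyadic shells around $Z$, we see that $\mcT_h$ has $O(h^{-d})$
elements and that the core has $O(\eta^{-d})$.

Let $\widetilde V_h\supset V_h$ be the space of continuous, elementwise smooth
functions on the active mesh that vanish on the core. For $\xi\in\widetilde V_h$
we set $|\xi|_K=\max_{0\leq j\leq k}h_K^j\|D^j\xi\|_{\infty,K}$ and
\begin{equation}
\mcM_W(\xi)^2=\sum_KW_Kr_K^{-1}h_K^d\|\xi\|_{\infty,K}^2,\qquad
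\mcN_W(\xi)^2=\sum_KW_Kr_Kh_K^{d-2}|\xi|_K^2 .
\end{equation}
We write $\mcM'_W(\xi)$ for the first quantity with $\|\xi\|_{\infty,K}$ replaced
by $h_K\|D\xi\|_{\infty,K}$.

\begin{lemma}\label{lem:cont}
For every power weight $W$, all $\xi\in\widetilde V_h$, and all $v\in V_h$,
\begin{align}
\tn\xi\tn_W&\lesssim\mcN_W(\xi),\label{eq:N}\\
|A_h(v,\xi)|+|A_h(\xi,v)|&\lesssim\bigl(\tn v\tn_W+\mcM_W(v)\bigr)\,\mcN_{1/W}(\xi).
\label{eq:cont}
\end{align}
\end{lemma}

\begin{proof}
{\bf \eqref{eq:N}:} Bound each integrand by its maximum on the element. Then use
\eqref{eq:basic}, \eqref{eq:comparable}, $h_K\lesssim r_K$, and the above bounds
on the measures, together with $|F|\sim h_K^d$ and $|K|\sim h_K^{d+1}$. For the
terms at $t=0$ and $t=T$, note that $W\sim r\sim1$ there.

\noindent{\bf \eqref{eq:cont}:} Use \eqref{eq:a2} for $a(v,\xi)$ and \eqref{eq:a1}
for $a(\xi,v)$, so that the material derivative falls on $v$. By \eqref{eq:basic}
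and the inverse estimate $|v|_K\lesssim\|v\|_{\infty,K}$,
\[
\int_S|\xi\,\md v|\dG\lesssim\sum_Kh_K^{d-1}\|\xi\|_{\infty,K}\|v\|_{\infty,K}
\lesssim\mcM_W(v)\,\mcN_{1/W}(\xi).
\]
All other terms are bounded by $C\tn v\tn_W\tn\xi\tn_{1/W}$, and \eqref{eq:N}
applies.
\end{proof}

\subsection{Interpolation Estimates}
Let $I_h$ be the nodal interpolant of degree $k$, for which
\begin{equation}\label{eq:nodal}
|\xi-I_h\xi|_K\lesssim h_K^{k+1}\|D^{k+1}\xi\|_{\infty,K}.
\end{equation}
We cut off the solution near $Z$ before interpolating it, and set
\begin{equation}
u_c=(1-\chi_\delta)u,\qquad u_I=I_h(\chi_\delta u)^e,\qquad
e_I=(\chi_\delta u)^e-u_I .
\end{equation}
By \eqref{eq:res}, $p$ maps the core into $\{r<2\delta\}$. Thus $u_I\in V_h$ and
$e_I\in\widetilde V_h$, and $u-u_I=u_c+e_I$ on $S$.

\begin{lemma}\label{lem:interp}
Let $\beta$ be admissible, $W=W_\beta$, and let $s\neq k\mu$ satisfy
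\eqref{eq:s}. Then
\begin{gather}
\mcN_W(e_I)\lesssim h^k+\delta^s,\label{eq:interp}\\
\|u_c\|_W\lesssim\delta^s,\qquad
|a(u_c,\varphi)|\lesssim\delta^s\|\varphi\|_{1/W}\quad\forall\varphi\in V_h .
\label{eq:cutoff}
\end{gather}
\end{lemma}

\begin{proof}
{\bf \eqref{eq:interp}:} The functions $\chi_\delta u$ and $u_c$ satisfy
\eqref{eq:reg} uniformly in $\delta$. By \eqref{eq:comparable} and
\eqref{eq:nodal},
\[
|e_I|_K\lesssim(h_K/r_K)^{k+1}W_K^{-1/2}r_K^{s-m/2}.
\]
Group the elements into shells $R\leq r_K<2R$, where $R=2^j\delta\lesssim1$ and
$j\geq0$. By \eqref{eq:count}, a shell contains at most $C(hR^{-\mu})^{-d}$
elements. Hence
\[
\mcN_W(e_I)^2\lesssim\sum_K(h_K/r_K)^{d+2k}r_K^{2s}
\lesssim h^{2k}\sum_RR^{2(s-k\mu)} .
\]
If $s>k\mu$, this is $O(h^{2k})$. If $s<k\mu$, it is at most
$Ch^{2k}\delta^{2(s-k\mu)}=C\eta^{2k}\delta^{2s}$.

\noindent{\bf \eqref{eq:cutoff}:} From \eqref{eq:basic} and \eqref{eq:reg} we get
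\[
\|u_c\|_W^2+\int_SWr^2|\md u_c|^2\dG
\lesssim\int_{S\cap\{r\leq3\delta\}}r^{2s-d}\ds\lesssim\delta^{2s}.
\]
The bound on $a(u_c,\varphi)$ now follows from \eqref{eq:a2} and the
Cauchy-Schwarz inequality.
\end{proof}

The next lemma estimates the error made in interpolating the weighted test
function. The product $\omega^ev$ is understood to be zero on the core.

\begin{lemma}\label{lem:super}
Let $\omega$ and $W$ be as in Proposition~\ref{prop:weight}. For $v\in V_h$,
\begin{equation}\label{eq:super}
\mcN_{1/W}\bigl(\omega^ev-I_h(\omega^ev)\bigr)\lesssim\mcM'_W(v)+\eta\,\mcM_W(v).
\end{equation}
\end{lemma}

\begin{proof}
On $K\in\mcT_h^\circ$ we have $D^{k+1}v=0$. Hence \eqref{eq:nodal},
\eqref{eq:omega}, Leibniz' rule, and inverse estimates give
\begin{align*}
|\omega^ev-I_h(\omega^ev)|_K
&\lesssim W_K\sum_{j=1}^{k+1}\Bigl(\frac{h_K}{r_K}\Bigr)^j
h_K^{k+1-j}\|D^{k+1-j}v\|_{\infty,K}\\
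&\lesssim W_K\frac{h_K}{r_K}\bigl(h_K\|Dv\|_{\infty,K}+\eta\|v\|_{\infty,K}\bigr).
\end{align*}
It remains to square, multiply by $W_K^{-1}r_Kh_K^{d-2}$, and sum over $K$.
\end{proof}

\section{Stability Estimates}\label{sec:stab}

The term $\mcM_W'(v)$ in \eqref{eq:super} contains the derivatives of $v$ in time
and normal to $S$, which the equation does not control. We first show that the
stabilization makes this term small compared with the energy norm. The inf-sup
condition then follows from Proposition~\ref{prop:weight}.

\subsection{Fat Patches and Ghost Penalties}
As in \cite{BHLM}, we use the jumps to compare a discrete function with a single
polynomial on a patch that has a large intersection with the surface. Here the
patch is $L$ elements wide, which gains a factor $L$ in the bound for the
gradient.

\begin{lemma}\label{lem:ghost}
For every power weight $W$ there is a constant $C$ with the following property.
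For each $L\geq1$ there is $\eta_L>0$ such that, if $\eta\leq\eta_L$,
\begin{equation}\label{eq:ghost}
\mcM_W(v)+L\,\mcM_W'(v)\leq C\,\tn v\tn_W\qquad\forall v\in V_h .
\end{equation}
\end{lemma}

\begin{proof}
In this proof only constants denoted by $C_L$ may depend on $L$. Fix
$K\in\mcT_h^\circ$ and $X_0\in K\cap S$, and let $\ell=Lh_K$. Let $B_K$ be the
intrinsic ball in $S$ with center $X_0$ and radius $\ell$. Let $\widehat B$ be the
closed Euclidean ball with the same center and radius, so that
$K\cup B_K\subset\widehat B$. The patch $\mcP$ consists of the elements that meet
$B_K$. We take $\eta_L$ so small that $\ell\leq r_K/2$. Then
\eqref{eq:comparable} holds on $\mcP$, and $\#\mcP\leq C_L$. Set
\[
J^2=r_K^{-1}h_K^{2-d}\sum_{K'\in\mcP\cap\mcT_h^\circ}j_{K'}(v,v),
\]
and let $q$ be the polynomial on $\RR^{d+1}$ that equals $v$ on $K$.

\noindent{\bf Step 1: the face jumps.} All simplices that contain a given point of
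$B_K$ belong to $\mcP$, and they are connected to each other through faces. Since
$B_K$ is connected, each element of $\mcP$ can be reached from $K$ by a chain of
face neighbors in $\mcP$.

Consider two consecutive elements with common face $F$. Their polynomials agree on
$F$. By Taylor expansion in the direction normal to $F$, their difference is
bounded on $\widehat B$ by
\[
C_L\sum_{j=1}^kh_K^{j-d/2}\|[\partial_F^jv]\|_F\leq C_LJ .
\]
The last inequality also holds if both elements are in the core, since the jumps
then vanish. Summing along the chain gives
\begin{equation}\label{eq:step1}
\|v-q\|_{\infty,B_K}\leq C_LJ .
\end{equation}

\noindent{\bf Step 2: the normal direction.} Let $n_0=n_S(X_0)$, let $\pi$ be the
orthogonal projection onto the affine tangent plane of $S$ at $X_0$, and put
$\tilde q=q\circ\pi$. Since $|n_S-n_0|\lesssim h_K$ on $K$, inverse estimates give
\[
h_K\|n_0\cdot Dq\|_{\infty,K}
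\lesssim h_K^{(1-d)/2}\|n_S\cdot Dv\|_K+h_K^2\|Dv\|_{\infty,K}
\lesssim J+h_K\|v\|_{\infty,K}.
\]
The maximum of the polynomial $n_0\cdot Dq$ on $\widehat B$ is at most $C_L$ times
its maximum on $K$. Integrating in the direction $n_0$ and using an inverse
estimate on $\widehat B$, we obtain
\begin{equation}\label{eq:step2}
\|q-\tilde q\|_{\infty,\widehat B}+\ell\|D(q-\tilde q)\|_{\infty,\widehat B}
\leq C_L\bigl(J+h_K\|v\|_{\infty,K}\bigr).
\end{equation}

\noindent{\bf Step 3: the fat intersection.} The radius $\ell\lesssim L\eta$ is
small, and $S$ is a compact smooth manifold with boundary. Therefore
$\sigma(B_K)\lesssim\ell^d$, and $\pi(B_K)$ contains a $d$-dimensional ball of
radius $c\ell$, where $c$ depends only on $S$. Equivalence of norms for
polynomials on the tangent plane, scaled by $\ell$, yields
\[
\|\tilde q\|_{\infty,\widehat B}+\ell\|D\tilde q\|_{\infty,\widehat B}
\lesssim\ell^{-d/2}\|\tilde q\|_{\pi(B_K)}
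\leq\ell^{-d/2}\|\tilde q\|_{L^2(B_K,\sigma)} .
\]
Combining this with \eqref{eq:step1} and \eqref{eq:step2}, we find
\begin{equation}\label{eq:local}
\|v\|_{\infty,K}+Lh_K\|Dv\|_{\infty,K}
\leq C\ell^{-d/2}\|v\|_{L^2(B_K,\sigma)}+C_LJ+C_Lh_K\|v\|_{\infty,K}.
\end{equation}
Since $h_K\lesssim\eta$, the last term is absorbed on the left if $\eta_L$ is
small.

\noindent{\bf Step 4: summation.} By \eqref{eq:comparable} and \eqref{eq:count},
each point of $S$ lies in at most $CL^d$ of the balls $B_K$, and each element lies
in at most $C_L$ patches. We square \eqref{eq:local}, multiply by
$W_Kr_K^{-1}h_K^d$, and sum over $K$. Using \eqref{eq:res} and \eqref{eq:basic},
\begin{align*}
\mcM_W(v)^2+L^2\mcM_W'(v)^2
&\leq CL^{-d}\sum_K\int_{B_K}Wr^{-1}v^2\ds+C_L\eta^2\sum_KW_Kj_K(v,v)\\
&\leq(C+C_L\eta^2)\,\tn v\tn_W^2 .
\end{align*}
Finally we decrease $\eta_L$ so that $C_L\eta_L^2\leq1$.
\end{proof}

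\subsection{The Inf-Sup Condition}

\begin{proposition}\label{prop:infsup}
Let $\beta$ be admissible and $W=W_\beta$. There is $\eta_0>0$, independent of $h$
and of the cut, such that for $\eta\leq\eta_0$
\begin{equation}\label{eq:infsup}
\tn v\tn_W\lesssim\sup_{0\neq\varphi\in V_h}
\frac{A_h(v,\varphi)}{\tn\varphi\tn_{1/W}}\qquad\forall v\in V_h .
\end{equation}
In particular, \eqref{eq:fem} has a unique solution.
\end{proposition}

\begin{proof}
We first test with $\omega^ev\in\widetilde V_h$. We have
$n_S\cdot D(\omega^ev)=\omega^e\,n_S\cdot Dv$. Since $v$ is continuous, we also
have
\[
[\partial_F^j(\omega^ev)]=\omega^e[\partial_F^jv]
+\sum_{i=1}^{j-1}\binom ji(\partial_F^{j-i}\omega^e)[\partial_F^iv],
\]
where $h_K^{j-i}|\partial_F^{j-i}\omega^e|\lesssim\eta W_K$ by \eqref{eq:omega} and
\eqref{eq:res}. It follows that
\[
j_K(v,\omega^ev)\geq(c-C\eta)W_K\,j_K(v,v),\qquad
j_K(\omega^ev,\omega^ev)\lesssim W_K^2\,j_K(v,v).
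\]
Together with \eqref{eq:coercive} and \eqref{eq:omega}, this shows for small
$\eta$ that
\begin{equation}\label{eq:exacttest}
A_h(v,\omega^ev)\geq c\,\tn v\tn_W^2,\qquad
\tn\omega^ev\tn_{1/W}\lesssim\tn v\tn_W .
\end{equation}

Now let $\varphi=I_h(\omega^ev)\in V_h$ and $\xi=\omega^ev-\varphi$. For
$\eta\leq\eta_L$, Lemmas~\ref{lem:super} and~\ref{lem:ghost} give
\[
\mcN_{1/W}(\xi)\leq C(L^{-1}+\eta)\tn v\tn_W .
\]
By \eqref{eq:exacttest}, \eqref{eq:cont}, and \eqref{eq:ghost},
\[
A_h(v,\varphi)=A_h(v,\omega^ev)-A_h(v,\xi)
\geq\bigl(c-C(L^{-1}+\eta)\bigr)\tn v\tn_W^2 ,
\]
where $c$ and $C$ do not depend on $L$ or $\eta$. We choose first $L$ large and
then $\eta_0\leq\eta_L$ small, so that the bracket is at least $c/2$. Finally,
$\tn\varphi\tn_{1/W}\lesssim\tn v\tn_W$ by \eqref{eq:exacttest} and \eqref{eq:N}.
\end{proof}

We take $\eta_0$ so small that \eqref{eq:ghost} with $L=1$ also holds for the
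weight $1/W$.

\section{A Priori Error Estimates}\label{sec:error}

We now combine stability, interpolation, and the regularity from
Section~\ref{sec:critical}.

\begin{theorem}\label{thm:error}
Let $u_0$ and $f$ be smooth. Let $\beta$ be admissible, $W=W_\beta$, and let
$s\neq k\mu$ satisfy \eqref{eq:s}. If $\eta\leq\eta_0$ and $h/\eta$ is small
enough, then
\begin{equation}\label{eq:error}
\|u-u_h\|_{\Gamma(T)}+\|u-u_h\|_W\lesssim h^k+(h/\eta)^{s/\mu}.
\end{equation}
The constant is independent of $h$, of $\eta$, and of the position of $S$ in the
mesh.
\end{theorem}

\begin{proof}
Let $\varphi\in V_h$. Since $\varphi$ vanishes near $Z$ and $u$ is a smooth
solution of \eqref{eq:pde}, we have $a(u,\varphi)=l(\varphi)$. The function
$(\chi_\delta u)^e$ is smooth and constant along $n_S$, so
$j_h(u_I,\varphi)=-j_h(e_I,\varphi)$. Therefore
\[
A_h(u_h-u_I,\varphi)=a(u-u_I,\varphi)-j_h(u_I,\varphi)
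=a(u_c,\varphi)+A_h(e_I,\varphi).
\]
We apply \eqref{eq:cont} and \eqref{eq:ghost} with the weight $1/W$, followed by
Lemma~\ref{lem:interp}. This gives
\[
|A_h(u_h-u_I,\varphi)|\lesssim\bigl(\delta^s+\mcN_W(e_I)\bigr)\tn\varphi\tn_{1/W}
\lesssim(h^k+\delta^s)\tn\varphi\tn_{1/W}.
\]
Hence $\tn u_h-u_I\tn_W\lesssim h^k+\delta^s$ by \eqref{eq:infsup}. The remaining
part of the error is $u-u_I=u_c+e_I$, where $u_c=0$ on $\Gamma(T)$. It is bounded
in the same way by \eqref{eq:N} and Lemma~\ref{lem:interp}.
\end{proof}

Lemma~\ref{lem:kappa} turns this estimate into rates that do not depend on the
shape of the critical points. Define
\begin{equation}
s_*=\min\bigl(\{d+1\}\cup\{\kappa_z:0<i_z<d\}\bigr).
\end{equation}

\begin{corollary}\label{cor:error}
Let $u_0$ and $f$ be smooth, and let $\eta$ be fixed and sufficiently small. The
following bounds hold for small $h$, with constants that may depend on $\eta$.
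\begin{enumerate}
\item[(i)] If $k\mu<s_*$, then there is a power weight $W$ such that
\begin{equation}\label{eq:optimal}
\|u-u_h\|_{\Gamma(T)}+\|u-u_h\|_W\leq Ch^k .
\end{equation}
In particular, the $L^2(H^1)$ error outside any fixed neighborhood of $Z$ is
$O(h^k)$.
\item[(ii)] The condition $k\mu<s_*$ always holds for $\mu=1/k$, and hence for
linear elements on quasi-uniform meshes. If $d=3$ and no point has index $2$, it
also holds for quadratic elements on quasi-uniform meshes.
\item[(iii)] Let $d\leq3$ and suppose that no point has index $d$. Then
$s_*>m/2$. If $k\mu<s_*-m/2$, then \eqref{eq:optimal} holds with $W=1$, that is,
in the unweighted energy norm on all of $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), choose $s\in(k\mu,s_*)$. Put $\beta_z=(s_*-s)/2$ if $i_z<d$ and
$\beta_z=-s-1$ if $i_z=d$. Then \eqref{eq:adm} and \eqref{eq:s} hold, and
$s/\mu>k$ in \eqref{eq:error}. For (ii), Lemma~\ref{lem:kappa} gives $s_*>1$ in
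general, and $s_*>2$ if $d=3$ and all saddle points have index $1$. For (iii), take
$\beta_z=m/2$ as in Remark~\ref{rem:unweighted} and $s\in(k\mu,s_*-m/2)$.
\end{proof}

\begin{remark}
The threshold $\eta_0$ need not be known. Since $s/\mu>k$ in the last proof, the
choice $\eta=1/|\log h|$ also gives \eqref{eq:optimal} for all sufficiently
small~$h$.
\end{remark}

\begin{remark}
The last term in \eqref{eq:error} cannot be dropped. In the example of
Remark~\ref{rem:sphere}, condition \eqref{eq:s} reads $0<s<|\beta|$. Since
$u\sim r^{-m}$ and $u_h=0$ for $r<\delta$, we have
$\|u-u_h\|_W\gtrsim\delta^{|\beta|}$. The range of $s$ is therefore sharp in this
example, up to its endpoint.
\end{remark}

\section{Condition Number Estimate}\label{sec:cond}

Let $\beta$ be admissible and $W=W_\beta$. Let $\{\varphi_i\}$ be the nodal basis
of $V_h$, and for each $i$ choose an element $K_i\in\mcT_h^\circ$ that contains the
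corresponding node. The scaled stiffness matrix is
\begin{equation}
\mcA_{ij}=\frac{A_h(\varphi_j,\varphi_i)}{c_i^-c_j^+},\qquad
c_i^\pm=\bigl(W_{K_i}^{\pm1}r_{K_i}^{-1}h_{K_i}^d\bigr)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:cond}
If $\eta\leq\eta_0$ and $h/\eta$ is small enough, then in the spectral norm
\begin{equation}
\|\mcA\|\,\|\mcA^{-1}\|\lesssim h^{-2},
\end{equation}
independently of the position of $S$ in the mesh.
\end{theorem}

\begin{proof}
For $v=\sum_iv_i\varphi_i$ and $\varphi=\sum_iy_i\varphi_i$, put $V=(c_i^+v_i)_i$
and $Y=(c_i^-y_i)_i$. Then $A_h(v,\varphi)=Y\cdot\mcA V$. By
\eqref{eq:comparable} and equivalence of norms on $P_k(K)$, we have
$|V|\sim\mcM_W(v)$ and $|Y|\sim\mcM_{1/W}(\varphi)$.

Since $r_K/h_K\lesssim h^{-1}$ by \eqref{eq:res}, inverse estimates give
$\mcN_W(v)\lesssim h^{-1}|V|$ and $\mcN_{1/W}(\varphi)\lesssim h^{-1}|Y|$.
Lemma~\ref{lem:cont} then shows that $\|\mcA\|\lesssim h^{-2}$. For the inverse we
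use \eqref{eq:infsup}, together with \eqref{eq:ghost} for both $W$ and $1/W$:
\[
|V|\lesssim\tn v\tn_W
\lesssim\sup_{\varphi\neq0}\frac{A_h(v,\varphi)}{\tn\varphi\tn_{1/W}}
\lesssim\sup_{Y\neq0}\frac{Y\cdot\mcA V}{|Y|}=|\mcA V| .
\]
Thus $\|\mcA^{-1}\|\lesssim1$.
\end{proof}

\end{document}
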